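# Exact return rates and their cusps at long relaxation times in a double quench protocol

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the double quench that Corps, Pérez-Fernández and Relaño proposed for the anharmonic Lipkin-Meshkov-Glick model, whose only control parameter is the relaxation time $\tau$ between the quenches. For every sufficiently large fixed $\tau$, we prove that the return rates have a thermodynamic limit at generic times, and we compute it. It is a convergent series in $1/\tau$. The leading term, of order $\tau^{-2}$, is a minimum over the intersections of two classical curves. An exchange of minimizers produces a true cusp, whose position and size we obtain. Hence long relaxation does not smooth out the transitions. Cusps occur in all three excited-state phases, and they can occur arbitrarily early after a quench between the two symmetry-breaking phases. We also show that the survival and parity-projected return probabilities can have different rates inside a symmetry-breaking phase.

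## I. Introduction

A quantum system driven out of equilibrium can undergo two kinds of dynamical phase transitions (DPTs). In a DPT-I, a time-averaged order parameter is non-analytic in a control parameter [2]. In a DPT-II, the rate function of a return probability is non-analytic in time [3,4]. In collective models, both have been linked to excited-state quantum phase transitions (ESQPTs) and to the charges conserved on either side of them [5,6].

Corps, Pérez-Fernández and Relaño [1] showed that one relaxation time $\tau$ can steer the anharmonic Lipkin-Meshkov-Glick model (aLMG) into any of its three excited-state phases. Their study of DPTs-II was numerical. In the symmetry-breaking phases it found no clear finite-size trend, which left open both the existence and the origin of the cusps. The first kink came earlier than in the anomalous phase of Ref. [7], and plateaus appeared. They concluded that long relaxation blurs these phenomena, and that the survival probability differs from the parity-projected return probability only in the disordered phase.

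Analytical approaches to DPTs-II in collective models include complex trajectories [8] and approximations to the zeros of the survival amplitude [11]. Two works are closest to ours. Lang, Frank and Halimeh [9] approximate the return rate by a minimization over classical phase space. Link, Strunz and O'Dell [10] treat ring-shaped Fock states with WKB theory and Poisson summation. Sums over intersections of stretched wave packets go back to Ref. [12]. These treatments are semiclassical approximations. A proof needs more, because every error must be smaller than an amplitude that is itself exponentially small.

Here we give such a proof for the double quench. The relaxation stretches the wave packet along a classical orbit, and this brings the dominant saddle points within $O(1/\tau)$ of real trajectories, where they can be controlled. A phase-space minimization of the kind proposed in Ref. [9] turns out to be the exact leading term. No numerical input is used.

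Section II introduces the model and Sec. III the protocol. Section IV locates the DPTs-I. Section V contains the main theorem on DPTs-II, its proof and its consequences, and Sec. VI concludes. Three lemmas are proved in the Appendix.

## II. Model Hamiltonian

For $N$ spins in the sector $j=N/2$, the aLMG Hamiltonian is
$$
\hat H=(1-\xi)(j+\hat J_z)+\frac{2\xi}{j}(j^2-\hat J_x^2)+\frac{\alpha}{2j}(j+\hat J_z)(j+\hat J_z+1). \tag{1}
$$
It commutes with the parity $\hat\Pi=e^{i\pi(j+\hat J_z)}$.

### A. Classical limit

The phase space is the unit sphere, with points $p=(x,y,z)$. The energy per spin $\varepsilon=H(p)$ and the equation of motion are
$$
H(p)=\frac{1-\xi}{2}(1+z)+\frac{\alpha}{4}(1+z)^2+\xi(1-x^2),\qquad \dot p=2\nabla H\times p. \tag{2}
$$
Parity acts as $\Pi p=(-x,-y,z)$.

### B. Coherent-state representation

The spin coherent states satisfy $(N+1)\int|p\rangle\langle p|\,d\mu=1$, where $\mu$ is the normalized area. In a stereographic coordinate $\zeta$,
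$$
\langle p|\psi\rangle=\psi(\zeta)e^{-N\kappa(\zeta)},\qquad \kappa=\tfrac12\ln(1+|\zeta|^2),
$$
and $\psi(\zeta)$ is a polynomial of degree at most $N$. The Hamiltonian acts as
$$
\hat H/N=N^{-2}A_N\partial_\zeta^2+N^{-1}B_N\partial_\zeta+D_N,
$$
with polynomial coefficients that converge at rate $1/N$ [13]. Put $h_N(\zeta,\nu)=A_N\nu^2+B_N\nu+D_N$. Its limit $h$ satisfies $H=h(\zeta,2\partial_\zeta\kappa)$, and the classical motion is $\dot\zeta=i\partial_\nu h$.

We call a quantity *negligible* if it is $O(e^{-cN})$ with $c>0$ independent of $\tau$. For wavefunctions this refers to $\langle p|\psi\rangle$. A sequence has *exponential form* if it equals $e^{Nf_N}$, with $f_N$ holomorphic and uniformly convergent on a fixed complex neighborhood. The limit of $f_N$ is its *exponent*.

We use two standard facts.

**Stationarity.** For holomorphic $f$, the function $\mathrm{Re}f-\kappa$ is stationary exactly where $f'=2\partial_\zeta\kappa$. If this holds for $f$ and $g$ at the same point, then the complex function $f+\bar g-2\kappa$ is stationary there.

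**Saddle points** (see Ref. [14]). Let $f$ be holomorphic near a closed ball $B\subset\mathbb R^d$ centered at $0$. Suppose that $f'(0)=0$ and $\mathrm{Re}f(u)\le\mathrm{Re}f(0)-c|u|^2$ on $B$. If $g_N\to g$ on a fixed complex neighborhood of $B$, and $g$ is close enough to $f$ there, then
$$
\int_B e^{Ng_N}du=\Big(\frac{2\pi}{N}\Big)^{d/2}\frac{e^{Ng_N(u_N)}}{\sqrt{\det[-g_N''(u_N)]}}\,[1+o(1)]. \tag{3}
$$
Here $u_N$ is the critical point of $g_N$ near $0$. This follows by translating the contour by $u_N$ and applying Laplace's method. The estimate is uniform in holomorphic parameters, so the integral has exponential form in them.

**Lemma 1.** *Let $\hat H$ be of the form (1), with classical flow $\Phi_t$, and let $t$ be bounded.*

*(a) Normalized eigenstates satisfy $|\langle p|E\rangle|\le Ce^{-cN[H(p)-E/N]^2}$.*

*(b) The propagator satisfies $|\langle p'|e^{-i\hat Ht}|p\rangle|\le Ce^{-cN\,\mathrm{dist}(p',\Phi_tp)^2}$.*

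*(c) Near each point with $p'=\Phi_tp$, the kernel $e^{N[\kappa(\zeta')+\kappa(\zeta)]}\langle p'|e^{-i\hat Ht}|p\rangle$ has exponential form in $(t,\zeta',\bar\zeta)$. Where $p'=\Phi_tp$, the real part of its exponent is $\kappa(\zeta')+\kappa(\zeta)$.*

## III. Quench protocol

The protocol of Ref. [1] uses three Hamiltonians of the form (1).

(i) Prepare $|\psi_0\rangle=(|\psi_+\rangle+|\psi_-\rangle)/\sqrt2$, where $|\psi_\pm\rangle$ are the highest eigenstates of $\hat H_{\rm ini}$ of each parity.

(ii) Evolve it to $|\psi_\tau\rangle=e^{-i\hat H_{\rm int}\tau}|\psi_0\rangle$.

(iii) Evolve $|\psi_\tau\rangle$ for a time $t$ with $\hat H_{\rm fin}$.

From now on $\Phi_t$ is the flow of $H_{\rm fin}$. The final Hamiltonian is arbitrary, and the other two obey the following assumptions.

**(A1)** $0<\xi_{\rm ini}<1$ and $\alpha_{\rm ini}<-(1-\xi_{\rm ini})/2$. Then $H_{\rm ini}$ attains its maximum at exactly two points, $p_0=(0,y_0,z_0)$ with $y_0>0$ and $\Pi p_0$. Both are nondegenerate.

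**(A2)** The level set of $H_{\rm int}$ through $p_0$ is regular and consists of two disjoint closed orbits, $\gamma\ni p_0$ and $\Pi\gamma$. Their angular frequency $\omega$ satisfies $d\omega/d\varepsilon\ne0$.

We parametrize $\gamma(\theta)$ by the angle variable $\theta\in\mathbb R$, with $\gamma(0)=p_0$, and define
$$
\vartheta=\omega\tau \bmod 2\pi,\qquad \omega'=\omega\frac{d\omega}{d\varepsilon},\qquad v^2=\Big(\frac{d\omega}{d\varepsilon}\Big)^2\lim_{N\to\infty}\frac{\mathrm{Var}_{\psi_0}\hat H_{\rm int}}{N}. \tag{4}
$$

The *reference protocol* is the choice of Ref. [1], namely $(\xi,\alpha)=(0.6,-2)$, $(0.2,-0.8)$ and $(0.5,-0.6)$ in the three stages. Equation (2) then gives $H_{\rm int}=(1+y^2)/5$, so
$$
\gamma(\theta)=\big(-\tfrac45\sin\theta,\ \tfrac35,\ -\tfrac45\cos\theta\big),\qquad \omega=\tfrac45y=\tfrac{12}{25}. \tag{5}
$$
Both assumptions hold. The quadratic expansion of $H_{\rm ini}$ at $p_0$ gives $N\,\mathrm{Var}(\hat J_y/j)\to\frac{16}{25}\sqrt{10/3}$, whence $v^2=(4/5)^4\sqrt{10/3}$.

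The relative phase of $|\psi_\pm\rangle$ does not affect the return probabilities. We fix it as follows.

**Lemma 2.** *For a suitable relative phase, $\psi_0$ is negligible outside any neighborhood of $p_0$. Near $p_0$ it has exponential form. Its exponent satisfies $\mathrm{Re}f_0-\kappa\le-c\,\mathrm{dist}(p,p_0)^2$, with equality at $p_0$.*

Near $\gamma$ we use action-angle coordinates $a(p),\theta(p)$ of $H_{\rm int}$. The action is the enclosed fraction of the sphere, signed so that it increases with the energy $\varepsilon(a)$. If $a_0$ is the action of $\gamma$, then $\varepsilon'(a_0)=\omega$ and $\varepsilon''(a_0)=\omega'$.

**Lemma 3.** *The state $\psi_\tau$ is negligible outside an annulus around $\gamma$. Inside it, up to a negligible error,*
$$
\langle p|\psi_\tau\rangle=\sum_{a\in\mathbb Z/N,\ |a-a_0|\le\delta}e^{N[Z_N(\zeta,a)-\kappa(\zeta)-i\tau\varepsilon_N(a)]}. \tag{6}
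$$
*The annulus, $\delta$, and the holomorphic functions $Z_N\to Z$ and $\varepsilon_N\to\varepsilon$ do not depend on $\tau$. The function $Z_N$ increases by $2\pi ia$ in each turn around the annulus, and $\partial_aZ(\gamma(\theta),a_0)=i\theta$. For real $a$,*
$$
\mathrm{Re}Z-\kappa\le-\tfrac12I(a)-c\,[a(p)-a]^2,\qquad I(a)=\frac{\omega'^2(a-a_0)^2}{2v^2}+O(|a-a_0|^3), \tag{7}
$$
*with equality when $a(p)=a$. Here $I$ is analytic and strictly convex, and $0<v<\infty$.*

## IV. Dynamical phase transitions-I: order parameters

By Lemmas 1 and 2, at fixed $\tau$ the state $\psi_\tau$ concentrates exponentially at $\gamma(\vartheta)$ and then follows the final flow. When $N\to\infty$ is taken first, the order parameters are therefore classical averages, as in other fully connected models [20]. We evaluate them for the reference protocol.

With $w=z+1/6$, we have $H_{\rm fin}=\frac{29}{48}-\frac3{20}w^2-\frac12x^2$ and
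$$
\dot x=\tfrac35wy,\qquad \dot y=\tfrac75\big(z-\tfrac1{14}\big)x,\qquad \dot z=-2xy. \tag{8}
$$
The final energy along $\gamma$ is
$$
e(\theta)=\tfrac7{25}+\tfrac1{25}\cos\theta+\tfrac{28}{125}\cos^2\theta .
$$
Its critical points are $0$, $\pi$ and $\pm\theta_c$, where $\cos\theta_c=-5/56$. It equals the ESQPT energy $1/2$ at $\pm\theta_1$, and the ESQPT energy $2/5$ at $\pm\theta_2$ and $\pm\theta_3$, where
$$
\cos\theta_1=\frac{\sqrt{3105}-5}{56},\qquad \cos\theta_{2,3}=\frac{\pm\sqrt{1705}-5}{56}.
$$
Thus $\theta_{1,2,3}\approx0.438,\ 0.866,\ 2.544$, and the first critical relaxation times are $\tau\approx0.91,\ 1.80,\ 5.30$.

Let $\mathcal T(\theta)$ be the period of $z(t)$ on the final orbit through $\gamma(\theta)$. By Eq. (8), $(x,w)$ turns on an ellipse at angular speed $\sqrt{6/5}\,|y|$. Likewise, $(y,z-\frac1{14})$ turns on an ellipse at angular speed $\sqrt{14/5}\,|x|$. For $\vartheta\in[-\pi,\pi]$ this gives:

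| Phase | Range of $\lvert\vartheta\rvert$ | Nonzero order parameter | $\Phi_{\mathcal T}$ on the orbit |
|---|---|---|---|
| III | $[0,\theta_1)$ | $\bar y=2\pi/(\sqrt{6/5}\,\mathcal T)$ | identity |
| II | $(\theta_1,\theta_2)\cup(\theta_3,\pi]$ | none | $\Pi$ |
| I | $(\theta_2,\theta_3)$ | $\lvert\bar x\rvert=2\pi/(\sqrt{14/5}\,\mathcal T)$ | identity |

## V. Dynamical phase transitions-II: rate functions and cusps

For $\sigma=0,1$, let $G_\sigma(t)=\langle\psi_\tau|\hat\Pi^\sigma e^{-i\hat H_{\rm fin}t}|\psi_\tau\rangle$. The survival probability and the parity-projected return probability of Ref. [1] are
$$
\mathrm{SP}=|G_0|^2,\qquad \mathcal L=\tfrac12\big(|G_0|^2+|G_1|^2\big).
$$
Their rate functions are $\tilde r=-\lim N^{-1}\ln\mathrm{SP}$ and $r=-\lim N^{-1}\ln\mathcal L$, with $N\to\infty$ at fixed $t$ and $\tau$.

### A. Main result

Consider the classical trajectories that lead from $\gamma$ to $\Pi^\sigma\gamma$ in time $t$,
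$$
\Gamma_\sigma(t)=\{(\theta,\theta')\in\mathbb R^2:\ \Pi^\sigma\Phi_t\gamma(\theta)=\gamma(\theta')\}.
$$
A pair $(\theta,\theta')$ is *transversal* if the curves $\Pi^\sigma\Phi_t\gamma$ and $\gamma$ cross there at a nonzero angle. Its *cost* is $(\theta-\vartheta)^2+(\theta'-\vartheta)^2$. Define
$$
R_\sigma(t,\vartheta)=\min_{(\theta,\theta')\in\Gamma_\sigma(t)}\big[(\theta-\vartheta)^2+(\theta'-\vartheta)^2\big], \tag{9}
$$
with $R_\sigma=\infty$ if $\Gamma_\sigma(t)$ is empty. We abbreviate $\mathcal E(R)=\exp[-NR/(4v^2\tau^2)]$.

**Theorem.** *Assume (A1) and (A2). Fix $\sigma$ and $(t_0,\vartheta_0)$, and put $R_*=R_\sigma(t_0,\vartheta_0)$. Each statement below holds as $N\to\infty$, for all $(t,\vartheta)$ in some neighborhood of $(t_0,\vartheta_0)$ and all $\tau$ above some threshold with $\omega\tau\equiv\vartheta \pmod{2\pi}$.*

*(a) For any given $R<R_*$, we have $G_\sigma=O(\mathcal E(R))$.*

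*(b) Suppose that $R_*<\infty$ and that all minimizers in Eq. (9) are transversal. Continue them in $t$, and let $R^{(l)}(t,\vartheta)$ be their costs. Then, for some $\eta>0$,*
$$
G_\sigma=\sum_l e^{-NF_{l,N}}+O(\mathcal E(R_*+\eta)),\qquad \lim_{N\to\infty}\mathrm{Re}F_{l,N}=\frac{\rho_l(t,\vartheta,1/\tau)}{4v^2\tau^2}. \tag{10}
$$
*Each $\rho_l$ is real-analytic near $(t_0,\vartheta_0,0)$, and $\rho_l(t,\vartheta,0)=R^{(l)}(t,\vartheta)$.*

Close to $(t_0,\vartheta_0,0)$ we have $\rho_l<R_*+\eta/2$, so every term of the sum dominates the error. The rate of $|G_\sigma|^2$ therefore exists wherever one $\rho_l$ is strictly the smallest. If each relevant $R_\sigma$ has a single minimizer, and that minimizer is transversal, we obtain
$$
\boxed{\ \tilde r=\frac{R_0(t,\vartheta)}{2v^2\tau^2}+O(\tau^{-3}),\qquad r=\frac{\min\{R_0,R_1\}(t,\vartheta)}{2v^2\tau^2}+O(\tau^{-3}).\ } \tag{11}
$$

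**Cusp criterion.** Suppose that the minimum defining $\tilde r$ or $r$ is attained at $(t_0,\vartheta_0)$ by exactly two pairs. Suppose that both are transversal and that their costs have different $t$-derivatives. Apply the implicit function theorem to $\rho_1-\rho_2$. For $\vartheta=\vartheta_0$ and all large $\tau$, the rate function exists on both sides of a time $t_c=t_0+O(1/\tau)$, and its slope jumps there by
$$
-\frac{|\partial_tR^{(1)}-\partial_tR^{(2)}|}{2v^2\tau^2}+O(\tau^{-3})\neq0. \tag{12}
$$
This is a true cusp at finite $\tau$, and it persists for nearby $\vartheta$.

### B. Proof of the theorem

We choose a small $\eta$ and a large $L$ first, then take $\tau$ large, and finally let $N\to\infty$. Factors $e^{o(N)}$ are absorbed by changing $\eta$.

*Step 1: Poisson summation.* In Eq. (6), put $a=a_0+s/(\omega'\tau)$. Since $Na$ is an integer, we may replace $\omega\tau a$ by $\vartheta a$ in the phase. Up to a real constant, $\tau\varepsilon(a)$ then becomes
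$$
\frac{\vartheta s+s^2/2}{\omega'\tau}+O(\tau^{-2}).
$$
By Eq. (7), the terms with $|s|>L$ contribute $O(\mathcal E(L^2-1))$.

Call the summand $S(a)$. On the rectangle $|\mathrm{Re}\,s|\le L$, $|\mathrm{Im}\,s|\le1$, we have $|\partial_a\ln S|\le2\pi KN$, with an integer $K>L$ independent of $\tau$. Place the vertical sides at half-integer values of $Na$. The remaining sum is
$$
N\oint \frac{S(a)\,da}{e^{2\pi iNa}-1}.
$$
Expand the denominator geometrically to order $K$ in each half-plane. The remainder is $O(e^{-2\pi(K+1)N|\mathrm{Im}\,a|})$, which outweighs the growth of $S$. It contributes $O(\mathcal E(L^2-1))$ on the vertical sides and $O(e^{-cN/\tau})$ on the horizontal ones. Hence
$$
\langle p|\psi_\tau\rangle=N\sum_{|k|\le K}\int_{|s|\le L}S(a)e^{2\pi ikNa}\,da+O(\mathcal E(L^2-1)). \tag{13}
$$
By Lemma 3, the factor $e^{2\pi ikNa}$ amounts to replacing $\theta(p)$ by $\theta(p)+2\pi k$.

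*Step 2: A class of integrals.* We will meet integrals over $[-L,L]^d$, with $d=1$ or $2$, whose integrands have exponential form with exponent
$$
\varphi(s)=\varphi_0+\frac{iq(s)}{\tau}+\frac{g(s)}{\tau^2}. \tag{14}
$$
Here $\varphi_0$ is imaginary, and $q$ is a real nondegenerate quadratic polynomial with stationary point $s_*$. The function $g$ is holomorphic and bounded on bounded complex sets, uniformly for large $\tau$. For real $s$,
$$
\mathrm{Re}\,g(s)\le-\frac{|s|^2}{4v^2}+O(1/\tau). \tag{15}
$$

Deform the contour by $s\mapsto s+i\chi(s)\nabla q(s)$, where $0\le\chi\le1$ is a smooth cutoff. Because $q$ is quadratic, $\mathrm{Re}\,\varphi$ changes by
$$
-\chi|\nabla q|^2/\tau+O(\chi|\nabla q|/\tau^2).
$$
At a fixed distance from $s_*$ this change is nonpositive, and it is at most $-c/\tau$ where $\chi=1$. We draw two conclusions.

(i) Let $\chi$ be supported in the open ball $|s|<\min(|s_*|,L)$, and equal to one except near its boundary. Using Eq. (15) where $\chi<1$, we find that the integral is $O(\mathcal E(\min(|s_*|,L)^2-\eta))$.

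(ii) If $|s_*|<L-2$, take $\chi=1$ for $|s|\le L-1$ and $\chi=0$ for $|s|\ge L$. Near $s_*$ the contour is $s_*+(1+iq'')u$ with $u$ real, and on it $\mathrm{Re}(iq)=-|q''u|^2$. Equation (3) applies with large parameter $N/\tau$. Up to an error $O(\mathcal E((L-1)^2-\eta))$, the integral has exponential form with exponent
$$
\varphi_0+\frac{iq(s_*)}{\tau}+\frac{g(s_*)}{\tau^2}+O(\tau^{-3}). \tag{16}
$$

*Step 3: A pointwise bound.* If $|a(p)-a_0|\ge L'/\tau$ with $L'$ large, Eqs. (6) and (7) give $\langle p|\psi_\tau\rangle=O(\mathcal E(L^2))$.

Otherwise $\partial_aZ(\zeta,a_0)=i\theta(p)+O(1/\tau)$ and $\mathrm{Re}Z(\zeta,a_0)-\kappa=O(\tau^{-2})$. Each integral in Eq. (13) then has the form (14), with
$$
q(s)=\big[(\theta+2\pi k-\vartheta)s-s^2/2\big]/\omega'.
$$
Step 2(i) gives
$$
\langle p|\psi_\tau\rangle=O\big(\mathcal E(d(\theta(p),\vartheta)^2-\eta)\big), \tag{17}
$$
where $d$ is the distance modulo $2\pi$.

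*Step 4: Localization.* Write
$$
G_\sigma=(N+1)^2\iint\langle\psi_\tau|p'\rangle\langle p'|\hat\Pi^\sigma e^{-i\hat H_{\rm fin}t}|p\rangle\langle p|\psi_\tau\rangle\,d\mu\,d\mu'. \tag{18}
$$
By Lemma 1(b) and Step 3, we may discard all $(p,p')$ outside an arbitrarily small fixed neighborhood of the compact set
$$
\{(\gamma(\theta),\gamma(\theta')):(\theta,\theta')\in\Gamma_\sigma(t_0)\}.
$$
Applying Eq. (17) to both wavefunctions proves (a).

For (b), the minimizers are isolated, so they are finite in number. Surround each corresponding point $(p,p')$ by a small fixed ball. On the rest of the compact set the cost exceeds $R_*$ by a fixed amount. For small $\eta$, the region outside the balls thus contributes $O(\mathcal E(R_*+\eta))$.

*Step 5: Evaluation.* In each ball, insert Eq. (13) for both wavefunctions, with actions $a$ and $a'$. Integrate over $(p,p')$ first.

At $a=a'=a_0$ and $t=t_0$, the real part of the exponent vanishes at the center and is at most
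$$
-c\big\{[a(p)-a_0]^2+[a(p')-a_0]^2+\mathrm{dist}(p',\Pi^\sigma\Phi_tp)^2\big\}.
$$
By transversality, this bound is negative definite in the four integration variables. The stationarity property of Sec. II B shows that the center is a critical point. Equation (3) therefore yields an exponential form, with an exponent $Y(a,a',t)$ that is holomorphic on a neighborhood independent of $\tau$.

For real $(a,a',t)$ nearby, transversality provides a real pair with $a(p)=a$, $a(p')=a'$ and $p'=\Pi^\sigma\Phi_tp$. The moduli of all three factors are stationary there, so this pair is the critical point. Lemmas 1(c) and 3 give
$$
\mathrm{Re}\,Y=-\tfrac12[I(a)+I(a')].
$$
At $a=a'=a_0$ they also give
$$
\partial_aY=i\theta(t),\qquad \partial_{a'}Y=-i\theta'(t),
$$
where $(\theta(t),\theta'(t))\in\Gamma_\sigma(t)$ is the lift selected by the two Poisson indices.

The remaining integral over $(s,s')$ has the form (14), with equality in Eq. (15) and
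$$
\omega'q=(\theta-\vartheta)s-\tfrac12s^2-(\theta'-\vartheta)s'+\tfrac12s'^2 .
$$
Its stationary point is $s_*=(\theta-\vartheta,\theta'-\vartheta)$, so $|s_*|^2$ is the cost of the pair. Step 2(i) puts the non-minimal lifts into the error term, and Step 2(ii) evaluates the minimal ones.

Finally, $g$ consists of Taylor remainders of $Y$ and $\varepsilon$, so it is holomorphic in $(s,s',t,1/\tau)$ through $1/\tau=0$. The critical value of $iq+g/\tau$ is then holomorphic in $(t,\vartheta,1/\tau)$. The first two terms of Eq. (16) are imaginary for real parameters, and taking real parts proves Eq. (10). ∎

### C. Consequences for the reference protocol

Throughout this subsection, $\tau$ is sufficiently large and $\omega\tau\equiv\vartheta\pmod{2\pi}$.

**Corollary 1.** *For almost every $(t,\vartheta)$, both rate functions exist and obey Eq. (11), with $R_0<\infty$.*

*Proof.* The curves $\gamma$ and $\Phi_t\gamma$ enclose equal areas, and both separate the two maxima of $H_{\rm fin}$. They must intersect, so $R_0<\infty$.

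If $e'(\theta)\ne0$ or $e'(\theta')\neq0$, the final flow crosses $\gamma$ at one endpoint. The equation defining $\Gamma_\sigma$ then has full rank in $(\theta,\theta',t)$. The finitely many other pairs solve it for at most countably many $t$, since $\gamma$ contains no fixed point of Eq. (8). By Sard's theorem, all pairs are transversal for almost every $t$.

Fix such a $t$. Two distinct pairs have equal costs for more than one $\vartheta$ only if they are $(\theta,\theta')$ and $(\theta',\theta)$. If $\theta\equiv\theta'$ modulo $2\pi$, these can be minimal only when $d(\theta,\vartheta)=\pi$. Otherwise $\Pi^\sigma\Phi_t$ exchanges two distinct points of $\gamma$. It remains to show that this happens for only countably many $t$.

An exchange requires $\Phi_{2t}\gamma(\theta)=\gamma(\theta)$. By the table in Sec. IV, the orbit must lie in phase I or III, and $t$ must be an odd multiple of $\mathcal T/2$.

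In phase III, energy conservation forces $\Phi_{\mathcal T/2}\gamma(\theta)=\gamma(-\theta)$. This analytic condition fails at $\theta=0$.

In phase I, take $\theta\in(\theta_2,\theta_3)$ by symmetry, and define $\theta^*$ in that interval by $\cos\theta+\cos\theta^*=2\cos\theta_c$. Then $\Phi_{\mathcal T/2}\gamma(\theta)$ must be $\gamma(\theta^*)$, $\Pi\gamma(-\theta)$ or $\Pi\gamma(-\theta^*)$. At $\theta=\theta_c$ the first option fails, since $\theta^*=\theta$. The other two would require equal times above and below $z=1/14$. This is false, because $|x|$ is smaller at $z=\frac1{14}+u$ than at $z=\frac1{14}-u$ for $u>0$.

Each of these analytic conditions therefore has at most countably many solutions. ∎

**Corollary 2 (all three phases).** *Let $\vartheta$ lie in any phase, with $\mathcal T'(\vartheta)\ne0$. For each large integer $k$, and $\tau$ above a threshold depending on $k$, the rate $r$ has a cusp at*
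$$
t=(k+\tfrac12)\mathcal T(\vartheta)+O(1/k)+O(1/\tau).
$$
*The same holds for $\tilde r$, with $\mathcal T$ replaced by $2\mathcal T$ in phase II.*

*Proof.* Since $\mathcal T$ depends only on the energy, $e'(\vartheta)\neq0$. Pairs of small cost thus have $\theta'=\theta$ and $k\mathcal T(\theta)=t$ for an integer $k$. In phase II, odd $k$ belong to $\Gamma_1$ and even $k$ to $\Gamma_0$. In the other phases all belong to $\Gamma_0$.

These pairs are transversal. Indeed, the map sends the tangent $\gamma'$ to $\gamma'-k\mathcal T'\dot p$, and the final velocity $\dot p$ is not parallel to $\gamma'$.

As $t$ runs from $k\mathcal T(\vartheta)$ to $(k+1)\mathcal T(\vartheta)$, the $k$th solution moves away from $\vartheta$, and the next one approaches from the other side. Their costs cross once, with opposite slopes, when $t/k+t/(k+1)=2\mathcal T(\vartheta)+O(k^{-2})$. The cusp criterion applies. ∎

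**Corollary 3 (early cusps).** *The angle $\vartheta_*=(\theta_c+\pi)/2\approx2.40$ lies in phase I. For $\vartheta$ slightly below it, both rates have a cusp at $t_c=t_*(\vartheta)+O(1/\tau)$. As $\vartheta\uparrow\vartheta_*$, we have $t_*\sim C_*\sqrt{\vartheta_*-\vartheta}$, with $C_*\approx3.2$.*

*Proof.* For small $t>0$, $\Gamma_1$ is empty. The equation $[y(\Phi_t\gamma(\theta))-\frac35]/t=0$ has exactly four roots per turn. They are simple and lie near $0$, $\pi$ and $\pm\theta_c$. For $\vartheta$ near $\vartheta_*$, only those near $\theta_c$ and $\pi$ compete.

Write $\theta=m-u$ and $\theta'=m+u$, so that the cost is $2(m-\vartheta)^2+2u^2$. By Eq. (8), $\dot p=\frac65\gamma'$ at $\theta_c$ and $\dot p=\frac{87}{200}\gamma'$ at $\pi$, which fixes $u$ to first order in $t$. Energy conservation gives $\cos m\cos u=\cos\theta_c$ in the first case and $m=\pi$ in the second. Hence
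$$
\begin{aligned}
R^{(1)}&=2(\vartheta-\theta_c)^2+\tfrac{18}{25}\big[1+(\vartheta-\theta_c)\cot\theta_c\big]t^2+O(t^3),\\
R^{(2)}&=2(\pi-\vartheta)^2+\tfrac12\big(\tfrac{87}{200}\big)^2t^2+O(t^3).
\end{aligned}
$$
Their difference is $4(\pi-\theta_c)(\vartheta-\vartheta_*)+b(\vartheta)t^2+O(t^3)$, with $b(\vartheta_*)\approx0.578>0$. It has a simple zero $t_*$, and $C_*^2=4(\pi-\theta_c)/b(\vartheta_*)$. ∎

A quench between the two symmetry-breaking phases can thus produce a cusp long before the first recurrence. The branch $R^{(2)}\approx1.10+0.095\,t^2$ that follows the cusp is nearly flat. This suggests an origin for the plateau seen in Ref. [1] at $\tau=8.5$, where $|\vartheta|\approx2.20$. We do not claim that this value of $\tau$ is within the range of the theorem.

**Corollary 4 (different rates in a symmetry-breaking phase).** *There is an open set of $\vartheta$ in phase III for which $r$ has a cusp at a time where $\tilde r$ is analytic. On one side of that time, $r<\tilde r$.*

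*Proof.* Define $\Lambda>0$ by $\Lambda^2=\frac{20}3(\frac{29}{48}-\varepsilon)$, where $\varepsilon$ is the final energy. Equation (8) gives
$$
\dot w^2=\tfrac{21}{25}(\Lambda^2-w^2)(w_+-w)(w-w_-),\qquad w_\pm=\tfrac5{21}\pm\sqrt{\tfrac{425}{294}-\tfrac37\Lambda^2}.
$$
Put $u=\Lambda-5/6$, which is negative in phase III and positive in phase II. For small $|u|$, the ordered roots are $\{w_1,w_2\}=\{-\Lambda,w_-\}$, $w_3=\Lambda$ and $w_4=w_+$. In terms of the complete elliptic integral $\mathbf K$,
$$
\mathcal T=\frac{4\mathbf K(k)}{\sqrt{\frac{21}{25}(w_4-w_2)(w_3-w_1)}},\qquad k'^2=1-k^2=\frac{(w_2-w_1)(w_4-w_3)}{(w_4-w_2)(w_3-w_1)}.
$$
With $\bar w=(w_1+w_2)/2$, we have, up to $O(u^2)$,
$$
w_2-w_1=\tfrac43|u|,\qquad w_4-\bar w=\tfrac{15}7,\qquad w_3-\bar w=\tfrac53+\tfrac43u,
$$
$$
(w_4-w_2)(w_3-w_1)=(w_4-\bar w)(w_3-\bar w)(1+k'^2/2).
$$
Using $\mathbf K=(1+k'^2/4)\ln(4/k')+O(k'^2)$, we find
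$$
\mathcal T=\frac2{\sqrt3}\Big(1-\frac{2u}5\Big)\ln\frac1{|u|}+C+O(u), \tag{19}
$$
with the same $C$ on both sides. The elliptic formula also gives $d\mathcal T/du\sim-2/(\sqrt3u)$.

Now $u$ increases with $\theta$ at $\theta_1$, with nonzero derivative. The term $u\ln|u|$ in Eq. (19) then implies $\mathcal T(\theta_1-s)>\mathcal T(\theta_1+s)$ for small $s>0$. For large $t$, define $s_\pm(t)>0$ by $\mathcal T(\theta_1\pm s_\pm)=t$. The difference $\Delta=s_--s_+$ is positive and tends to zero. Choose a large $t_0$ with $\Delta'(t_0)\ne0$, and set $\vartheta_0=\theta_1-\Delta(t_0)/2$. This angle lies in phase III.

As in Corollary 2, pairs of small cost have $\theta'=\theta$ and $k\mathcal T(\theta)=t$. The two solutions with $k=1$ lie at distance $O(e^{-\sqrt3t/2})$ from $\theta_1$, and all others at distance at least $ce^{-\sqrt3t/4}$. The solution in phase III belongs to $\Gamma_0$, and the one in phase II to $\Gamma_1$. Both are transversal, so near $(t_0,\vartheta_0)$
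$$
R_0=2(\theta_1-s_--\vartheta)^2,\qquad R_1=2(\theta_1+s_+-\vartheta)^2 .
$$
These coincide at $(t_0,\vartheta_0)$, where their $t$-derivatives differ by $2(s_-+s_+)\Delta'\neq0$. The cusp criterion applies to $r$, while $\tilde r$ stays on a single analytic branch. ∎

In Corollary 4 the weight outside phase III is exponentially small, by Lemmas 1 and 2. The equality of the two return probabilities asserted in Ref. [1] for symmetry-breaking phases therefore does not hold in general for their rates. The argument behind it [6] assumes that only states of that phase are populated. An exponentially small tail can nevertheless dominate an exponentially small probability.

## VI. Conclusions

For long but fixed relaxation times, we have determined the thermodynamic return rates of the double quench from the classical minimization (9). Relaxation reduces their size as $\tau^{-2}$, and it leaves the cusps sharp. The cusps arise when the optimal classical trajectory changes. This happens in every excited-state phase, and the conserved charges of the phase do not by themselves decide whether the two rates agree.

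Equation (10) also distinguishes two kinds of finite-size behavior. Branches with the same $\sigma$ add as amplitudes, with a relative phase that depends on $N$. Branches with different $\sigma$ add as probabilities in $\mathcal L$. This offers an explanation for the irregular scaling that Refs. [1,6] found at some kinks and the regular scaling they found at others.

The threshold in $\tau$ has not been made explicit, and it is not uniform in $t$. At tangencies between the two classical curves, only the bound in part (a) of the theorem applies. Short relaxation times remain open.

## Appendix: Proofs of the lemmas

We use two elementary devices.

**Iteration.** Suppose that a holomorphic $w$ obeys $|w|\le C|w'|/N+\eta$ on a disk of radius $\varrho$. Applying Cauchy's estimate repeatedly, in steps of length $2C/N$, gives at the center
$$
|w|\le2^{-\lfloor\varrho N/2C\rfloor}\sup|w|+2\eta. \tag{20}
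$$

**Cutoff.** Let $u$ be holomorphic on an open set, with $|u|e^{-N\kappa}\le e^{o(N)}$ and $(\hat H-E)u$ negligible. Let $\chi$ be a cutoff in that set, with $u$ negligible near the support of $d\chi$. Put
$$
|\phi\rangle=(N+1)\int\chi\,ue^{-N\kappa}|p\rangle\, d\mu .
$$
The mean value property shows that $\phi-\chi u$ is negligible. Integration by parts moves each spin operator onto $u$, up to terms containing $d\chi$. So $(\hat H-E)\phi$ is negligible as well.

### 1. Proof of Lemma 1

*Short times.* We use a cluster expansion, as in Ref. [16]. Write $\hat H=\sum_{i<k}\hat h_{ik}$ with $\|\hat h_{ik}\|\le g/N$. Suppose that the one-spin overlap of $p$ and $p'$ has modulus at least $1/2$.

Group the Taylor series of $\langle p'|e^{-it\hat H}|p\rangle/\langle p'|p\rangle$ by connected sets of sites. This gives a gas of disjoint polymers $X$. Bounding connected graphs by spanning trees, the weight of a polymer with $n\ge2$ sites satisfies
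$$
|w(X)|\le2^nn^{n-2}(g|t|/N)^{n-1}e^{g|t|n/2}.
$$
For complex $t$ in a disk independent of $N$, it follows that $\sum_{X\ni i}|w(X)|e^{|X|}\le1$ for each site $i$. Under this condition, the Kotecký-Preiss theorem [18] states that the partition function has a holomorphic logarithm of modulus at most $N$.

The kernel is therefore $e^{Nf_N}$ with $f_N$ bounded. Every subsequential limit solves $\partial_tf=-ih(\zeta',\partial_{\zeta'}f)$, with $f=\ln(1+\zeta'\bar\zeta)$ at $t=0$. This fixes its Taylor series in $t$, so $f_N$ converges.

*(a)* For $p'=p$ and imaginary time, Cauchy's estimate gives $\ln\langle p|e^{\beta\hat H}|p\rangle\le N\beta H(p)+CN\beta^2+C$ for small real $\beta$. Chernoff's bound proves (a).

*(b)* We use an exponential moment, as in Ref. [17]. Let $p_t=\Phi_tp$, $\hat M=j-p_t\cdot\hat{\mathbf J}$ and $\Omega=2\nabla H(p_t)$. In the state $e^{-i\hat Ht}|p\rangle$,
$$
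\frac d{dt}\langle e^{\lambda\hat M}\rangle=\dot\lambda\langle\hat Me^{\lambda\hat M}\rangle+i\langle[\hat H-\Omega\cdot\hat{\mathbf J},e^{\lambda\hat M}]\rangle .
$$
Up to a constant and a uniformly bounded term linear in $\hat{\mathbf J}$, the operator $\hat H-\Omega\cdot\hat{\mathbf J}$ is $N^{-1}$ times a quadratic form in $\hat{\mathbf J}-jp_t$. It changes an eigenvalue $m$ of $\hat M$ by at most two, with matrix elements $O(m+1)$.

For $\lambda\le1$ the commutator term is thus at most $C\lambda\langle(\hat M+1)e^{\lambda\hat M}\rangle$. Taking $\lambda=e^{-C|t|}$ gives $\langle e^{\lambda\hat M}\rangle\le e$. Moreover,
$$
\langle p'|e^{-\lambda\hat M}|p'\rangle=\big[1-(1-e^{-\lambda})\sin^2\tfrac12\mathrm{dist}(p',p_t)\big]^N .
$$
The Cauchy-Schwarz inequality proves (b).

*(c)* Wherever the kernel has exponential form, (b) and unitarity force the stated real part at $p'=\Phi_tp$. Now compose two propagators using the resolution of the identity. By (b) and stationarity, the intermediate integral has a saddle point of the kind covered by Eq. (3). Its exterior is negligible, also for slightly complex $t$. Finitely many compositions prove (c). ∎

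### 2. Proof of Lemma 2

*Zeros.* We use an argument of Lee-Yang type [21]. In the chart where $\hat J_z=\zeta\partial_\zeta-j$, the real axis is the circle $y=0$. Real polynomials with only real zeros are preserved by $e^{b\hat J_z}$ for real $b$, and by rotations about the $y$ axis.

They are also preserved by $e^{-s\hat J_z^2}$ for $s>0$. This follows from Laguerre's theorem that $\zeta^k\mapsto e^{-sk^2}\zeta^k$ preserves real-rootedness [19]. By rotation, the same holds for $e^{-s\hat J_x^2}$.

By (A1) and the Trotter formula, $e^{\beta\hat H_{\rm ini}}$ preserves this class for $\beta>0$. In each parity sector $\hat H_{\rm ini}$ is an irreducible Jacobi matrix, so its top eigenvalue is simple. Apply $e^{\beta\hat H_{\rm ini}}$ to suitable monomials, normalize, and let $\beta\to\infty$. It follows that $\psi_\pm$ have no zeros in the hemisphere $y>0$.

*Exponent.* The trial states $|p_0\rangle\pm\hat\Pi|p_0\rangle$ and Lemma 1(a) show that $E_\pm/N\to\max H_{\rm ini}$. Hence $\psi_\pm$ are negligible away from $p_0$ and $\Pi p_0$.

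The harmonic functions $N^{-1}\ln|\psi_\pm|$ are at most $\kappa$, and they approach that bound near $p_0$. By Harnack's theorem, the functions $f_{N,\pm}=N^{-1}\ln\psi_\pm$ form a normal family. Every limit obeys $h(\zeta,f')=\max H_{\rm ini}$ and $\mathrm{Re}f\le\kappa$, with equality at $p_0$.

In a suitable chart centered at $p_0$,
$$
h-\max H_{\rm ini}=-\lambda_1\zeta\nu-\tfrac12\lambda_2(\zeta^2+\nu^2)+\cdots,\qquad \lambda_1>|\lambda_2|.
$$
The zero set has two branches. One has $|d\nu/d\zeta|<1$, and the other has $|d\nu/d\zeta|>1$, possibly infinite. Only the first is compatible with $\mathrm{Re}f\le\kappa$. This determines the common limit $f_0$ and gives the strict quadratic bound.

*Relative phase.* Cut off $\psi_+$ around $p_0$ and antisymmetrize. This produces an odd approximate eigenstate with energy $E_+$ and negligible error. Exchanging the parities, we conclude that $E_+-E_-$ is negligible.

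The functions $\nu_\pm=f'_{N,\pm}$ solve the Riccati equation
$$
h_N(\zeta,\nu)+A_N\nu'/N=E/N. \tag{21}
$$
Their difference $w$ therefore makes $A_Nw'/N+[A_N(\nu_++\nu_-)+B_N]w$ negligible. The bracket converges to a function with a simple zero at $p_0$. By Eq. (20), $w$ is negligible on a small circle around $p_0$, and hence inside it.

So $\psi_-/\psi_+$ is constant there, up to a negligible error. By normalization, a choice of phase makes this constant one. Then $\psi_+$ and $\psi_-$ add near $p_0$ and, by parity, cancel near $\Pi p_0$. ∎

### 3. Proof of Lemma 3

Exponentially accurate Bohr-Sommerfeld theory is developed in Ref. [15]. We derive the special case needed here.

*Approximate solutions.* Since $\gamma$ is regular, $\partial_\nu h\ne0$ on it. So $h(\zeta,\nu)=\varepsilon$ has a simple holomorphic root $\nu(\zeta,\varepsilon)$ on an annulus. For real $\varepsilon$, this root equals $2\partial_\zeta\kappa$ on the orbit $\gamma_\varepsilon$ of that energy.

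Start from $\nu^{(0)}=\nu$, and let $\nu^{(l+1)}$ be the nearby root of $h_N=\varepsilon-A_N\partial_\zeta\nu^{(l)}/N$. The successive differences satisfy $|\Delta_0|\le C/N$ and $|\Delta_{l+1}|\le C|\Delta_l'|/N$. Shrinking the annulus by $2C/N$ at each step halves them. After $\lfloor cN\rfloor$ steps we obtain $\nu_N=\nu+O(1/N)$, which solves Eq. (21) with negligible error on a fixed annulus.

Put $u=e^{NW_N}$ with $W_N=\int\nu_N\,d\zeta$. One turn adds $2\pi ia_N(\varepsilon)$ to $W_N$, which defines $a_N$. By Stokes' theorem, $a_N$ converges to the action, up to an irrelevant integer. Let $\varepsilon_N$ be its inverse, and label the solutions $u_a$ by $a$. From $\dot\zeta=i\partial_\nu h$ we get $\partial_aW=i\theta+\text{const}$ on $\gamma$.

For real $a$, the function $\mathrm{Re}W-\kappa$ is stationary at every point of the orbit. Its Laplacian is negative, so it has a strict quadratic maximum across the orbit.

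*Normalization.* The squared norm on the annulus extends holomorphically in $a$ as
$$
(N+1)\int u_a\overline{u_{\bar a}}\,e^{-2N\kappa}d\mu .
$$
Apply Eq. (3) across the orbit. The limiting critical value $m(a)$ is independent of $\theta$ for real $a$, and hence for complex $a$. Since $W_N=W+O(1/N)$, the result is $N^{1/2}e^{Nm(a)}b_N(a)$. Here $b_N$ is uniformly bounded, and it is bounded below by a positive constant for real $a$.

By Cauchy's estimate, $b_N$ stays away from zero on a fixed complex neighborhood. We may therefore normalize $u_a$ without losing its exponential form. Then $\mathrm{Re}W=\kappa$ on the orbit.

*Eigenstates.* For $a\in\mathbb Z/N$, the function $u_a$ is single-valued. The cutoff construction then gives an eigenvalue of each parity at negligible distance from $N\varepsilon_N(a)$.

Conversely, let $\psi$ be a normalized eigenstate of definite parity, with energy per spin $\varepsilon$ near that of $\gamma$. Let $u$ be the approximate solution at that energy, and put $Q=\psi/u$. Then
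$$
N^{-2}A_NQ''+N^{-1}(2A_N\nu_N+B_N)Q'=O(e^{-cN})\,Q .
$$
The coefficient of $Q'/N$ is bounded away from zero. Within distance $\varrho$ of $\gamma_\varepsilon$ we have $|Q|\le e^{CN\varrho^2+o(N)}$. For small fixed $\varrho$, Eq. (20) shows that $Q'$ is negligible within distance $\varrho/2$.

By Lemma 1(a) and parity, half of the weight of $\psi$ lies in this strip. So $Q$ is, up to a negligible error, a constant of modulus $e^{o(N)}$. Since $\psi$ is single-valued, $a_N(\varepsilon)$ is negligibly close to some $a\in\mathbb Z/N$. Thus $\psi$ equals $(u_a\pm\hat\Pi u_a)/\sqrt2$, up to a phase and a negligible error. Orthogonality allows only one eigenstate for each $a$ and each parity.

*Expansion.* By Lemmas 1(a) and 2, eigenstates outside this energy window have negligible overlap with $\psi_0$, and so do the functions $\hat\Pi u_a$. Equation (3) gives $\langle u_a|\psi_0\rangle=e^{NV_N(a)}$, up to a negligible error, with $V_N\to V$ holomorphic.

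Put $I=-2\,\mathrm{Re}V$. The two Gaussian bounds imply $I(a)\ge c(a-a_0)^2$. At $a=a_0$ the saddle point is $p_0$, so $I(a_0)=0$ and $V'(a_0)=\overline{\partial_aW(p_0,a_0)}$. This derivative is imaginary, because $\mathrm{Re}W(p_0,a)$ is maximal at $a_0$.

The weights $|e^{NV_N}|^2$ have energy variance $N\omega^2/I''(a_0)+o(N)$. Comparing with Eq. (4) gives $I''(a_0)=\omega'^2/v^2$. Expanding $\psi_0$ in eigenstates and setting $Z_N=W_N+V_N$ proves the lemma. ∎
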